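# CAYLEY'S CONDITIONS FOR ELLIPTICAL BILLIARDS IN THE LOBACHEVSKY SPACE: AN ELEMENTARY PROOF

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Dragović, Jovanović and Radnović that characterizes periodic billiard trajectories within an ellipsoid in the $d$-dimensional Lobachevsky space by a rank condition of Cayley's type. The proof starts from the reflection law and uses $2\times2$ matrices and the fact that a bounded rational function is constant. No integration of the system and no theory of algebraic curves is needed. The argument also gives the Poncelet theorem, and it covers symmetric ellipsoids, repeated caustics and the Euclidean billiard.

## 1. Introduction

Consider a particle that moves along geodesics inside an ellipsoid and is reflected elastically at the boundary. In dimension $d$, all segments of its trajectory touch the same $d-1$ confocal quadrics, called caustics. By the Poncelet theorem, the caustics alone decide whether the trajectory is periodic. Cayley [2] found an explicit criterion in the plane, and Dragović and Radnović [4] extended it to Euclidean spaces of all dimensions. The criterion for the Lobachevsky space is Theorem 1 of Dragović, Jovanović and Radnović [3]. That theorem is the subject of this paper.

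The proof in [3] rests on Veselov's algebro-geometric integration [14], which turns the billiard map into a translation on the Jacobian of a hyperelliptic curve. The Riemann–Roch theorem is then used to decide when this translation has finite order. One can also pass to the Euclidean billiard, as in [3, Section 4], and use elliptic coordinates and the Abel map [5]. Fedorov [7] and B. and V. Jovanović [9, 10] found $2\times2$ Lax representations, with [10] covering the Lobachevsky space. The route from these to Cayley's conditions indicated in [9] again goes through the Jacobian. Ramírez-Ros [12] and Dragović and Radnović [6] rewrote the rank condition in terms of polynomials, taking its equivalence with periodicity from the earlier work.

Our observation is that those polynomials can be read off the billiard map. Each bounce is described by a $2\times2$ matrix depending on a parameter $\lambda$. The product $M$ of $n$ such matrices conjugates the initial Lax matrix $L_0$ into $L_n$. For a periodic trajectory, $M$ commutes with $L_0$, so $\lambda^nM=pI+qL_0$, and $p,q$ are the required polynomials. Conversely, given such polynomials, the matrix $\lambda^{-n}M(pI-qL_0)$ has no poles. It is therefore constant, and this forces periodicity.

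The Lax pair is of the kind found in [7, 9, 10], and we verify it in a few lines. The model for the rest is Abel's theorem [1] relating periodic continued fractions to the polynomial Pell equation; see Hone [8] for such fractions written as Lax pairs. These results are not used in the proof.

Section 2 fixes the definitions. The whole proof is in Sections 3.1 and 3.2. Section 3.3 treats symmetric ellipsoids and repeated caustics; in the second case, the extension stated in [3] needs a correction. Section 4 explains why the Euclidean conditions have the same form. The geodesic hierarchies of [3, Section 4] are a separate topic and are not considered here.

## 2. Basic notions

Let $d\ge2$, and equip $\mathbb R^{d+1}$ with the form
$$
\langle\xi,\zeta\rangle=\sum_{i=0}^d\sigma_i\,\xi^i\zeta^i,\qquad \sigma_0=-1,\quad \sigma_1=\dots=\sigma_d=1 .
$$
The Lobachevsky space $\mathbb H^d$ is the sheet $\langle\xi,\xi\rangle=-1$, $\xi^0>0$. For $A=\operatorname{diag}(a_0,\dots,a_d)$ with $a_0>a_1\ge\dots\ge a_d>0$, put
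$$
Q_\lambda(\xi,\zeta)=\langle(\lambda-A)^{-1}\xi,\zeta\rangle .
$$
The equations $Q_\lambda(\xi,\xi)=0$ define the confocal quadrics $\Gamma_\lambda$. The boundary of the billiard is the ellipsoid $\Gamma=\Gamma_0$, and $A^{-1}x$ is an outward normal at $x\in\Gamma$.

**The billiard map.** Denote by $x_k$ the impact points of a trajectory, by $v_k$ the unit velocity on leaving $x_k$, and by $u_k$ the velocity on arriving at $x_{k+1}$. If $l_k>0$ is the length of this segment, then
$$
x_{k+1}=x_k\cosh l_k+v_k\sinh l_k,\qquad u_k=x_k\sinh l_k+v_k\cosh l_k . \tag{1}
$$
The reflection law reads
$$
v_{k+1}-u_k=\nu_kA^{-1}x_{k+1},\qquad \langle A^{-1}x_{k+1},\,u_k+v_{k+1}\rangle=0 . \tag{2}
$$
Chords of an ellipsoid are transversal to it, so $\nu_k\neq0$ and $\langle A^{-1}x_k,v_k\rangle<0$.

**Caustics.** The geodesic through $x$ with unit velocity $v$ is cut out by the plane $\Pi=\operatorname{span}(x,v)$. It is tangent to $\Gamma_\lambda$, in the usual projective sense, when the Gram matrix
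$$
G(\lambda)=\begin{pmatrix}Q_\lambda(x,x)&Q_\lambda(x,v)\\ Q_\lambda(x,v)&Q_\lambda(v,v)\end{pmatrix}
$$
is singular. Following Moser [11], let $A_\Pi$ be the restriction of $A$ to $\Pi^\perp$, followed by the orthogonal projection onto $\Pi^\perp$. This is a symmetric operator on a Euclidean space of dimension $d-1$. Denote its eigenvalues by $\mu_1,\dots,\mu_{d-1}$.

In an orthogonal basis that begins with $x,v$, the upper left block of $(\lambda-A)^{-1}$ is $\operatorname{diag}(-1,1)\,G$. The formula for the minors of an inverse matrix gives
$$
-\det G(\lambda)=\frac{\det(\lambda-A_\Pi)}{\det(\lambda-A)} . \tag{3}
$$
Thus the $\mu_j$ are the parameters of the *caustics*. The caustics are *non-degenerate* if no $\mu_j$ equals any $a_i$.

**Periodicity.** We call a trajectory *$n$-periodic* if
$$
(x_n,v_n)=(Ex_0,Ev_0)\quad\text{for some }E=\operatorname{diag}(1,\pm1,\dots,\pm1),
$$
and *closed after $n$ bounces* if this holds with $E=I$. The number $n\ge1$ need not be minimal. Since $E$ commutes with the billiard map, an $n$-periodic trajectory is closed after $2n$ bounces.

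The identification of mirror images is implicit in [3] and explicit in [6, 12], where one speaks of the elliptic period. Example 1 shows that the theorem has to be read in this way. Corollary 1 gives the exact condition for $E=I$.

## 3. Cayley's conditions and the Poncelet theorem in the Lobachevsky space

### 3.1. Matrix form of the billiard motion

Fix a trajectory, and let $G_k$ be the Gram matrix of $(x_k,v_k)$. With $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, define
$$
L_k=\det(\lambda-A)\,G_kJ=\begin{pmatrix}-W_k&U_k\\-V_k&W_k\end{pmatrix},\qquad
T_k=\begin{pmatrix}1&0\\ \nu_k/\lambda&1\end{pmatrix}\begin{pmatrix}\cosh l_k&\sinh l_k\\ \sinh l_k&\cosh l_k\end{pmatrix}.
$$
In terms of the columns $w_k^i=(x_k^i,v_k^i)^\top$,
$$
L_k=\sum_{i=0}^d\sigma_i\prod_{j\ne i}(\lambda-a_j)\;w_k^i(w_k^i)^\top J
=-\lambda^d\begin{pmatrix}0&1\\1&0\end{pmatrix}+\text{lower terms}. \tag{4}
$$
For a given $n$, put $M=T_{n-1}\cdots T_0$. This is a polynomial in $1/\lambda$ of degree at most $n$, with $\det M=1$. Equations (1) and (2) give $w_{k+1}^i=T_k(a_i)w_k^i$. Since $w^\top Jw=0$ for every $w$, we have
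$$
M(a_i)\,w_0^i=w_n^i,\qquad L_0(a_i)\,w_0^i=0 . \tag{5}
$$

**Lemma 1.** *$L_{k+1}=T_kL_kT_k^{-1}$. Consequently, $L_nM=ML_0$.*

*Proof.* Write $x,u,v,\nu$ for $x_{k+1},u_k,v_{k+1},\nu_k$, and let $N=A^{-1}x$. From $(\lambda-A)N=\lambda N-x$ we get
$$
\lambda Q_\lambda(N,\xi)=Q_\lambda(x,\xi)+\langle N,\xi\rangle . \tag{6}
$$
The last term vanishes for $\xi=x$ and for $\xi=u+v$. Since $v-u=\nu N$, it follows that
$$
Q_\lambda(v,x)=Q_\lambda(u,x)+\tfrac\nu\lambda Q_\lambda(x,x),\qquad
Q_\lambda(v,v)=Q_\lambda(u,u)+\tfrac\nu\lambda Q_\lambda(x,u+v).
$$
So $(x,v)$ has the same Gram matrix as $(x,u+\frac\nu\lambda x)$. By (1), this means $G_{k+1}=T_kG_kT_k^\top$. Finally, $T_k^\top J=JT_k^{-1}$ because $\det T_k=1$. ∎

By (3) and Lemma 1, the polynomial
$$
P(\lambda)=-\det L_k=W_k^2-U_kV_k=(\lambda-a_0)\cdots(\lambda-a_d)(\lambda-\mu_1)\cdots(\lambda-\mu_{d-1})
$$
does not depend on $k$. Thus all segments have the same caustics.

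We have $U_k(0)=0$, because $x_k\in\Gamma$. The numbers $W_k(0)$ are nonzero and of one sign, because $\langle A^{-1}x_k,v_k\rangle<0$. They all have square $P(0)$, so they are equal. Let $y=\sqrt{P(\lambda)}$ be the branch near $\lambda=0$ with $y(0)=W_k(0)$. The identity $y^2=W_k^2-U_kV_k$ gives
$$
L_kS_k=S_k\begin{pmatrix}-y&0\\0&y\end{pmatrix},\qquad\text{where}\quad
S_k=\begin{pmatrix}W_k+y&U_k\\V_k&W_k+y\end{pmatrix}. \tag{7}
$$
The matrix $S_k(0)$ is lower triangular, with both diagonal entries equal to $2y(0)\ne0$.

**Lemma 2.** *There are functions $s,t$, analytic and nonzero at $\lambda=0$, such that*
$$
M=S_n\begin{pmatrix}\lambda^ns&0\\0&\lambda^{-n}t\end{pmatrix}S_0^{-1}.
$$

*Proof.* By Lemma 1 and (7), the matrix $D_k=S_{k+1}^{-1}T_kS_k$ commutes with $\operatorname{diag}(-y,y)$, so it is diagonal. At $\lambda=0$, the matrices $S_{k+1}^{-1}$, $\lambda T_k$ and $S_k$ are analytic and lower triangular. Hence the lower right entry of $\lambda D_k$ takes the value $\nu_k\sinh l_k\neq0$ there. So the second diagonal entry of $D_k$ has a simple pole at $0$. Since $\det D_k$ is analytic and nonzero at $0$, the first entry has a simple zero. Now multiply the matrices $D_k$. ∎

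### 3.2. Cayley's conditions: the regular case

We compare periodicity with the existence of real polynomials $p,q$ such that
$$
q\neq0,\qquad \deg p\le n,\qquad \deg q\le n-d,\qquad p-qy=O(\lambda^{2n})\quad(\lambda\to0). \tag{8}
$$

**Lemma 3.** *If the trajectory is $n$-periodic and $P$ has no multiple roots, then (8) has a solution.*

*Proof.* Periodicity and (4) give $L_n=L_0$, and hence $S_n=S_0$. So $M$ commutes with the non-scalar $2\times2$ matrix $L_0$, and therefore
$$
\lambda^nM=pI+qL_0
$$
with rational functions $p,q$. The two summands are the scalar and the traceless part of $\lambda^nM$, so both are polynomial, of degree at most $n$. Taking determinants gives $q^2P=p^2-\lambda^{2n}$. A pole of $q$ would thus be a multiple root of $P$. Hence $q$ is a polynomial, and $\deg q\le n-d$ by (4).

By (7) and Lemma 2, $p-qy=\lambda^{2n}s$ and $p+qy=t$. These two functions differ at $0$, so $q\ne0$. ∎

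**Lemma 4.** *If (8) has a solution, then the trajectory is $n$-periodic.*

*Proof.* Consider the rational matrix function
$$
C=\lambda^{-n}M\,(pI-qL_0).
$$
Its only possible finite pole is $\lambda=0$, and the degree bounds in (8) make it bounded at infinity. Near $0$, (7) and Lemma 2 give
$$
C=S_n\begin{pmatrix}s\,(p+qy)&0\\0&t\,\lambda^{-2n}(p-qy)\end{pmatrix}S_0^{-1},
$$
which is analytic by (8). Hence $C$ is constant. Its value at $0$ shows that it is lower triangular.

By Lemma 1, $L_nC=CL_0$. Comparing the coefficients of $\lambda^d$, we see that $C$ commutes with $\begin{pmatrix}0&1\\1&0\end{pmatrix}$. A triangular matrix with this property is scalar, so
$$
M\,(pI-qL_0)=c\,\lambda^nI . \tag{9}
$$
Here $c\ne0$, because $M$ is invertible, $q\neq0$ and $L_0$ is not scalar.

Taking determinants in (9) gives $p^2-q^2P=c^2\lambda^{2n}$. Therefore $p(a_i)=\varepsilon_i\,c\,a_i^n$ with $\varepsilon_i=\pm1$. Put $\lambda=a_i$ in (9) and apply both sides to $w_0^i$. By (5), we get $w_n^i=\varepsilon_iw_0^i$. Finally, $\varepsilon_0=1$ because $x_0^0$ and $x_n^0$ are both positive. ∎

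It remains to write out (8). It has no solution if $n<d$. For $n\ge d$, let $y=\sum B_m\lambda^m$ and $q=\sum_{j=0}^{n-d}q_j\lambda^j$. A suitable $p$ exists exactly when the coefficients of $\lambda^{n+1},\dots,\lambda^{2n-1}$ in $qy$ vanish:
$$
q_0B_m+q_1B_{m-1}+\dots+q_{n-d}B_{m-n+d}=0,\qquad m=n+1,\dots,2n-1 .
$$
This is the reformulation used in [6, 12]. The system has a nonzero solution exactly when its rank is less than $n-d+1$, and the rank does not depend on the sign of $y$. We have proved the following.

**Theorem 1** ([3, Theorem 1]). *Consider a billiard trajectory within the ellipsoid $\Gamma\subset\mathbb H^d$ with caustics $\Gamma_{\mu_1},\dots,\Gamma_{\mu_{d-1}}$, where $a_0,\dots,a_d,\mu_1,\dots,\mu_{d-1}$ are distinct. Let*
$$
\sqrt{(\lambda-a_0)\cdots(\lambda-a_d)(\lambda-\mu_1)\cdots(\lambda-\mu_{d-1})}=B_0+B_1\lambda+B_2\lambda^2+\cdots .
$$
*The trajectory is $n$-periodic if and only if $n\ge d$ and*
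$$
\operatorname{rank}\begin{pmatrix}
B_{n+1}&B_n&\dots&B_{d+1}\\
B_{n+2}&B_{n+1}&\dots&B_{d+2}\\
\vdots&\vdots&&\vdots\\
B_{2n-1}&B_{2n-2}&\dots&B_{n+d-1}
\end{pmatrix}<n-d+1 . \tag{10}
$$

The proof of Lemma 4 also determines the signs $\varepsilon_i$, and so gives the Poncelet theorem.

**Corollary 1.** *Under the assumptions of Theorem 1, the trajectory is closed after $n$ bounces if and only if (8) has a solution with*
$$
\frac{p(a_0)}{a_0^n}=\frac{p(a_1)}{a_1^n}=\dots=\frac{p(a_d)}{a_d^n}.
$$
*In that case, every trajectory with the same caustics is closed after $n$ bounces.*

*Proof.* No $w_0^i$ vanishes. Otherwise the $i$-th coordinate vector would lie in $\Pi^\perp$, and $a_i$ would be an eigenvalue of $A_\Pi$. So, by Lemmas 3 and 4, the trajectory is closed exactly when (8) has a solution with all $\varepsilon_i$ equal to $\varepsilon_0=1$. This is the stated condition, and it depends only on $\Gamma$ and the caustics. ∎

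**Example 1.** Let $d=2$ and $a_1>a_2$. By symmetry, the quadrilateral joining the four vertices of the ellipse is a billiard trajectory. The vector $(a_0^{-1/2},a_1^{-1/2},a_2^{-1/2})$ is orthogonal to the plane of one of its sides. This gives $1/\mu_1=1/a_1+1/a_2-1/a_0$, so $0<\mu_1<a_2$ and the caustic is non-degenerate. The trajectory is $2$-periodic with $E=\operatorname{diag}(1,-1,-1)$. Thus (10) holds with $n=2$, although the trajectory closes only after four bounces.

### 3.3. The singular cases

In [3, Section 3.3] the criterion is extended to symmetric ellipsoids ($a_i=a_j$) and to repeated caustics ($\mu_i=\mu_j$). Lemma 4 makes no assumption on the roots of $P$, so (10) with $n\ge d$ is sufficient for periodicity in all cases. Only necessity has to be examined.

Suppose that the caustics are non-degenerate, and let $\mu$ be a repeated eigenvalue of $A_\Pi$. For a corresponding eigenvector $\zeta$, the vector $\xi=(\mu-A)\zeta$ lies in $\Pi$, and $Q_\mu(\xi,\cdot)=\langle\zeta,\cdot\rangle$ vanishes on $\Pi$. Since $\mu-A$ is invertible, the multiplicity of $\mu$ is exactly two, and these vectors $\xi$ fill $\Pi$. Thus $L_k(\mu)=0$ for every $k$. Geometrically, the whole trajectory lies on $\Gamma_\mu$.

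Let $h$ be the product of the factors $\lambda-\mu$ over the distinct repeated values $\mu$, and let $r=\deg h$. If there are no such values, then $h=1$.

**Theorem 2.** *For any ellipsoid $\Gamma$ and any trajectory with non-degenerate caustics, the criterion of Theorem 1 holds with $P/h^2$ under the square root and $d-r$ in place of $d$. In particular, it holds unchanged for a symmetric ellipsoid if the $\mu_j$ are distinct.*

*Proof.* Repeat Section 3.2 with $L_k/h$, $y/h$, $P/h^2$, $d-r$ in place of $L_k$, $y$, $P$, $d$, keeping $M$ and $S_k$. The matrices $L_k/h$ are polynomial, have the same leading coefficient as $L_k$, and satisfy (5), (7) and Lemma 1. The only step that needs a new argument is the absence of poles of $q$ in Lemma 3.

Such a pole is a multiple root of $P/h^2$, that is, a value $\alpha$ that occurs $m\ge2$ times among $a_1,\dots,a_d$. By (4), $L_0$ is divisible by $(\lambda-\alpha)^{m-1}$. Its determinant $-P$ vanishes at $\alpha$ to order exactly $m$, so $2m-2\le m$. Hence $m=2$, say $\alpha=a_i=a_j$, and $L_0/(\lambda-\alpha)$ is invertible at $\alpha$.

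By (4), the value of this matrix at $\alpha$ is a multiple of $\big(w_0^i(w_0^i)^\top+w_0^j(w_0^j)^\top\big)J$. So $w_0^i$ and $w_0^j$ are independent. By (5) and periodicity, they are eigenvectors of $M(\alpha)$ with eigenvalues $\pm1$. Since $\det M=1$, we get $M(\alpha)=\pm I$. Thus the traceless part $qL_0/h$ of $\lambda^nM$ vanishes at $\alpha$. As $L_0/h$ has only a simple zero there, $q$ has no pole at $\alpha$. ∎

For repeated caustics, the criterion is stated in [3] without the division by $h^2$. In that form it is sufficient but not necessary, as the next example shows. Euclidean trajectories of this kind are studied by Stachel [13].

**Example 2.** Let $d=3$, $A=\operatorname{diag}(12,6,4,3)$ and $\mu=7/2$. The form $Q_\mu$ has signature $(2,2)$, so $\Gamma_\mu$ is ruled. It contains the point $(\sqrt{17},\sqrt5,0,0)/\sqrt{12}$, which lies inside $\Gamma$. A generator through this point determines a trajectory with $\mu_1=\mu_2=\mu$. For $p=5\lambda^2-60\lambda+144$ we have
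$$
p^2-24(\lambda-12)(\lambda-6)(\lambda-4)(\lambda-3)=\lambda^4 .
$$
Hence $p-q\,y/h=O(\lambda^4)$ for one of the constants $q=\pm\sqrt{24}$. By Theorem 2, the trajectory is $2$-periodic, and so it is closed after four bounces.

Let $M=T_1T_0$. By periodicity, $T_3T_2T_1T_0=M^2$. Identity (9), with $L_0/h$ in place of $L_0$, has $c=p(12)/12^2=1$ and gives $\operatorname{tr}M(\mu)=2p(\mu)/\mu^2=-38/49$. This is neither $0$ nor $\pm2$, so $M(\mu)^2$ is not scalar. If (10) held for $n=4$ with the undivided $P$, then (9) and $L_0(\mu)=0$ would make $M(\mu)^2$ scalar. So that condition fails.

**Remark 1.** The statement on closed trajectories of small period [3, Theorem 2] follows directly from (1) and (2). They show that $A^{-1}x_k\in\operatorname{span}(x_{k-1},x_k,x_{k+1})$. If the trajectory is closed after $n\le d$ bounces, its impact points therefore span an $A$-invariant subspace of dimension at most $n$. The reflection in this subspace commutes with $A$. So the trajectory lies in a plane of symmetry of $\Gamma$ of dimension at most $n-1$.

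## 4. Comparison with the Euclidean billiard

In [3], the agreement between the Lobachevsky and the Euclidean conditions is explained by geodesic equivalence. It can also be seen in the proof above.

Let $A=\operatorname{diag}(a_1,\dots,a_d)$ act on the Euclidean space $\mathbb R^d$, and let $\Gamma$ be the ellipsoid $\langle A^{-1}x,x\rangle=1$. The confocal quadrics are now $Q_\lambda(x,x)+1=0$, so we add $1$ to the upper left entry of $G$. Free motion is $x_{k+1}=x_k+l_kv_k$, so we replace the second factor of $T_k$ by $\begin{pmatrix}1&l_k\\0&1\end{pmatrix}$.

Relations (5) are unchanged. Lemma 1 still holds, because the term $\langle N,x\rangle=1$ in (6) supplies the added $1$. Lemma 2 holds with $l_k$ in place of $\sinh l_k$, where now
$$
P=-\det L_k=(a_1-\lambda)\cdots(a_d-\lambda)(\mu_1-\lambda)\cdots(\mu_{d-1}-\lambda).
$$
The matrix $L_k$ again has degree $d$, with leading coefficient $\begin{pmatrix}0&1\\0&0\end{pmatrix}$. A lower triangular matrix that commutes with this one is also scalar. Therefore Lemmas 3 and 4 hold with the same proofs. When $P$ has simple roots, they give the condition (10) for its square root, which is the Euclidean criterion of [4].
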